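\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Dr}{D^{\circ}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\nil}{\mathsf{Nil}}
\newcommand{\Bit}{\mathsf{Bit}}
\newcommand{\Bool}{\mathsf{Bool}}
\newcommand{\Row}{\mathsf{Row}}
\newcommand{\Word}{\mathsf{Word}}
\newcommand{\subs}{\sqsubseteq_{\mathrm{set}}}

\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{frontmatter}

\title{How to decide polymorphic subtyping without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Semantic subtyping orders recursive types with products, arrows and Boolean connectives by inclusion of their denotations. Its direct extension to type variables declares $t$ a subtype of $s$ when this holds for all ground instances. The resulting relation is sensitive to the number of inhabitants of a type. For this reason it was set aside by Hosoya, Frisch and Castagna in 2005, and later by Castagna and Xu, who left its decidability open and introduced convex models instead. We prove that the relation is decidable and coNEXPTIME-complete. More generally, the existential theory of semantic subtyping is NEXPTIME-complete, whether the variables range over ground types or over arbitrary sets of values. The lower bound holds with one variable and without recursion. If the quantification over instances may occur inside types, the problem becomes undecidable.
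\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

In semantic subtyping \cite{FCB2008,Castagna2021} a type denotes a set, the connectives of union, intersection and negation denote the Boolean operations, and subtyping is inclusion. For ground types, built with products, arrows and recursion, this relation is decidable. If types contain variables, the first definition that comes to mind is \emph{pointwise}:
$$
t\sqsubseteq s\quad\text{iff}\quad t\sigma\le s\sigma\ \text{ for every ground substitution }\sigma .
$$
Hosoya, Frisch and Castagna \cite{HFC2009} pointed out that this relation depends on cardinalities. Indeed, for ground $t$, the judgement
\begin{equation}\label{eq:stutter}
t\times\alpha\ \sqsubseteq\ (t\times\neg t)\vee(\alpha\times t)
\end{equation}
holds exactly when no type splits $t$ into two nonempty parts, for instance when $t$ is a singleton. Castagna and Xu \cite{CastagnaXu2011} recorded the decidability of $\sqsubseteq$ as an open problem, and noted that it is at least as hard as the NEXPTIME-complete problem of set constraints with negative constraints. They replaced $\sqsubseteq$ by a smaller relation, defined through \emph{convex} models, in which every nonempty type can be split. That relation is decidable in exponential time \cite{GGL2015} and has become the standard one \cite{Castagna2021}. To our knowledge, the question about $\sqsubseteq$ has remained unanswered.

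The closest decidability results concern set constraints. Systems of inclusions and non-inclusions between sets of finite ranked trees are decidable \cite{GTT1993,AKW1995} and NEXPTIME-complete \cite{Stefansson1994,CP1994}. Charatonik \cite{Charatonik1999} explained this by a small-witness property of automata running on maximally shared trees. These results essentially cover the types without arrows. Arrows bring two further difficulties. First, their inhabitants are finite sets of input/output pairs, with no order and no bound on their size, and the usual coding of sets by trees changes the cardinalities to which $\sqsubseteq$ is sensitive. Second, types cannot tell all such inhabitants apart, so a counterexample made of arbitrary sets need not yield a substitution.

In this paper we prove that $\sqsubseteq$ is coNEXPTIME-complete for the full language. We obtain this from a more general theorem: satisfiability of Boolean combinations of subtyping constraints is NEXPTIME-complete. Thus pointwise subtyping remains decidable under arbitrary, possibly recursive, bounds on the variables.

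From the work on set constraints \cite{GTT1993,Charatonik1999} we take the form of the certificates, namely a closed set of states together with a finite shared graph, and the idea of shrinking the graph to a few chains that can be pumped. Our contribution is to carry this out for function values. We identify a class of \emph{reduced} values, which represent exactly the distinctions that types can make. We then give a counting argument which bounds the size of the graph without any bound on arities, and which stays within the reduced values.

Section \ref{sec:systems} fixes the types and the decision problems. Section \ref{sec:certificates} defines the certificates and explains their design. Section \ref{sec:theorem} proves the decidability theorem, except for the lower bound, which has Section \ref{sec:lower} to itself. Section \ref{sec:discussion} examines two limits of the theorem, and Section \ref{sec:final} closes with some remarks.

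\section{Systems}\label{sec:systems}

We recall the types and the model of \cite{FCB2008,Castagna2021}, and then state the problems to be solved.

\subsection{Set-theoretic types}

Fix a set $C$ of constants and a set of basic types $b$, each denoting a set $\mathbb{B}(b)\subseteq C$. Types are the possibly infinite trees generated by
$$
t,s\ ::=\ \alpha\mid b\mid t\times s\mid t\to s\mid t\vee s\mid\neg t\mid\zero
$$
which are \emph{regular} (there are finitely many distinct subtrees) and \emph{contractive} (each infinite branch meets $\times$ or $\to$ infinitely often). They are presented by finite graphs, or with the binder $\mu$. We put $\one:=\neg\zero$ and $t\wedge s:=\neg(\neg t\vee\neg s)$. A type is \emph{ground} if it has no variables, and \emph{constructed} if it is basic, a product or an arrow. By contractivity, each type is a finite Boolean combination of variables and constructed types.

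\begin{defn}
A \emph{body} over a set $N$ is of one of three disjoint kinds:
\begin{enumerate}
\item a constant $c\in C$;
\item a pair $(u,v)$, with $u,v\in N$;
\item a \emph{table}, that is, a finite set of \emph{entries} $u\mapsto v$ or $u\mapsto\Omega$, with $u,v\in N$.
\end{enumerate}
Here $\Omega$ is a fresh symbol, standing for a type error. We call $u$ the \emph{key} of the entry, and we call the entries $u\mapsto v$ \emph{proper}. The set $D$ of \emph{values} is inductively generated by the clause: a body over $D$ is a value.
\end{defn}

The elements of $N$ occurring in a body are its \emph{components}. The \emph{subvalues} of a value are the value itself and the subvalues of its components.

An \emph{assignment} $\eta$ maps variables to subsets of $D$. The set $\sem t\eta\subseteq D$ is determined by reading $\vee$, $\neg$, $\zero$ as union, complement and the empty set, and by
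$$
\begin{array}{l}
\sem\alpha\eta=\eta(\alpha),\qquad\sem b\eta=\mathbb{B}(b),\qquad\sem{t\times s}\eta=\sem t\eta\times\sem s\eta,\\[3pt]
\sem{t\to s}\eta=\{\text{tables }R\mid\text{if }(d\mapsto\partial)\in R\text{ and }d\in\sem t\eta,\text{ then }\partial\in\sem s\eta\}.
\end{array}
$$
Here $\partial$ is a value or $\Omega$, and $\Omega$ belongs to no type. These clauses define $d\in\sem t\eta$ by induction on $d$. For ground types we omit $\eta$, and $t\le s$ means $\sem t\subseteq\sem s$. A ground substitution $\sigma$ gives the assignment $\eta_\sigma(\alpha):=\sem{\sigma(\alpha)}$, and an induction on values shows $\sem{t\sigma}=\sem t\eta_\sigma$.

We make two assumptions about basic types.
\begin{itemize}
\item[(B1)] Each constant is the only element of some ground type.
\item[(B2)] One can decide whether a Boolean combination of basic types contains at least $k$ constants, in time polynomial in $k$ and exponential in the size of the combination.
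\end{itemize}
They hold for the usual choices, such as Booleans, atoms and integer intervals with their singleton types. If there are finitely many basic types, then both can be arranged by identifying the constants that belong to the same basic types. This changes neither $\le$ nor $\sqsubseteq$, because the induced map on values is onto and respects membership in ground types.

\subsection{Subtyping constraints}

A \emph{constraint} is a Boolean combination of atoms $t\le s$, where $t$ and $s$ may contain variables. An assignment $\eta$ satisfies the atom $t\le s$ if $\sem t\eta\subseteq\sem s\eta$. A constraint is \emph{set-satisfiable} if some assignment satisfies it, and \emph{type-satisfiable} if some assignment of the form $\eta_\sigma$ does.

So $t\sqsubseteq s$ holds iff $\neg(t\le s)$ is not type-satisfiable. We write $t\subs s$ if $\neg(t\le s)$ is not set-satisfiable.

A constraint is \emph{normal} if it is the conjunction of $\one\le w$ and $\neg(g\le\zero)$, for two types $w$ and $g$. A conjunction of atoms and negated atoms is equivalent to a normal constraint of linear size. Take for $w$ the intersection of the types $\neg t\vee s$ over the atoms $t\le s$, and for $g$ the product of the types $t\wedge\neg s$ over the negated atoms. An empty intersection or product is $\one$.

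\section{The certificates}\label{sec:certificates}

Fix a normal constraint, given by $w$ and $g$. Let $\Sub$ be the finite set of subtrees of $w$ and $g$. Let $\Con$ and $\Var$ consist of the constructed types and of the variables in $\Sub$, respectively.

\subsection{States and diagrams}

A \emph{state} is a set $q\subseteq\Con\cup\Var$, and its \emph{shape} is $q\cap\Con$. Each $t\in\Sub$ is a Boolean combination of elements of $\Con\cup\Var$. We write $q\models t$ if this combination is true when exactly the elements of $q$ are true.

\begin{defn}
Let $\kappa$ map $N$ to states. The \emph{shape} of a body over $N$ is the following subset of $\Con$:
$$
\begin{array}{rcl}
\sh_\kappa(c)&=&\{b\mid c\in\mathbb{B}(b)\},\\
\sh_\kappa(u,v)&=&\{t\times s\mid\kappa(u)\models t\text{ and }\kappa(v)\models s\},\\
\sh_\kappa(R)&=&\{t\to s\mid\text{if }(u\mapsto\partial)\in R\text{ and }\kappa(u)\models t,\\
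&&\phantom{\{t\to s\mid{}}\text{then }\partial\ne\Omega\text{ and }\kappa(\partial)\models s\}.
\end{array}
$$
\end{defn}

The shape does not change if some occurrences of components are replaced by elements with the same state, even if entries of a table are merged as a result.

\begin{defn}
A set $S$ of states is \emph{closed} if, for every body $\beta$ over $S$, some state in $S$ has shape $\sh_{\mathrm{id}}(\beta)$.
\end{defn}

\begin{defn}\label{def:diagram}
A \emph{diagram} is a finite linearly ordered set of \emph{nodes}, where each node $p$ has a state $\kappa(p)$ and a body over the nodes earlier than $p$, such that:
\begin{enumerate}
\item the state and the body of each node have the same shape;
\item distinct nodes have distinct bodies.
\end{enumerate}
\end{defn}

\begin{defn}
A body is \emph{reduced} unless it is a table containing two entries $u\mapsto\Omega$ and $u\mapsto v$ with the same key. A diagram is reduced if all its bodies are. A value is reduced if all its subvalues are reduced bodies. The set of reduced values is denoted $\Dr$.
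\end{defn}

\begin{defn}[Certificate]
A \emph{certificate} consists of a closed set $S$ of states and a diagram with states in $S$, such that $q\models w$ for all $q\in S$, and $\kappa(p)\models g$ for some node $p$. It is reduced if its diagram is.
\end{defn}

\subsection{Discussion of the certificates}

The set $S$ takes care of the requirement that all values belong to $w$. The diagram describes one value in $g$, and says to which variables each of its subvalues belongs.

Condition 2 of Definition \ref{def:diagram} is where cardinalities enter. Without it, two nodes could describe the same value and disagree about its membership in $\alpha$. A convex model permits this, since it provides a copy of the value for each choice, and then one node per state is enough. With condition 2 we may need several nodes of the same state, only to keep later bodies distinct. We have to bound their number.

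Tables must be compared as sets. The type $\one\to\zero$ has one inhabitant, the empty table, and $(\Bool\to\Bool)\wedge(\neg\Bool\to\zero)$ has sixteen. If tables were coded as arbitrary lists of entries, the latter type would become infinite.

Finally, an entry $d\mapsto\Omega$ hides every entry $d\mapsto e$ from all ground types. Two tables that differ only in hidden entries are distinct values, but no substitution can treat them differently. This is why type-satisfiability requires reduced diagrams.

\section{The decidability theorem}\label{sec:theorem}

We first show that certificates characterize satisfiability, and then that they can be taken small.

\subsection{Preliminary results}

Let $X\subseteq D$ be closed under subvalues. A \emph{colouring} of $X$ is a map $\kappa$ from $X$ to states such that $\kappa(d)$ has shape $\sh_\kappa(d)$, for all $d\in X$. An assignment $\eta$ \emph{agrees} with $\kappa$ at $d$ if, for all $\alpha\in\Var$, we have $d\in\eta(\alpha)$ iff $\alpha\in\kappa(d)$.

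\begin{lem}\label{lem:truth}\leavevmode
\begin{enumerate}
\item For every $\eta$, the map $\kappa_\eta(d):=\{t\in\Con\cup\Var\mid d\in\sem t\eta\}$ is a colouring of $D$ with which $\eta$ agrees everywhere. Its image is closed.
\item Suppose $\eta$ agrees with a colouring $\kappa$ of $X$ at all points of $X$. For $d\in X$ and $t\in\Sub$, we have $d\in\sem t\eta$ iff $\kappa(d)\models t$.
\end{enumerate}
\end{lem}
\begin{proof}
1. Taking Boolean combinations, we get $\kappa_\eta(d)\models t$ iff $d\in\sem t\eta$, for all $t\in\Sub$. So the clauses defining $\sh_{\kappa_\eta}$ are those defining the denotation of constructed types, and $\kappa_\eta$ is a colouring. Given a body $\beta$ over its image, replace each state in $\beta$ by a value having that state. The result is a value whose state has shape $\sh_{\mathrm{id}}(\beta)$.

2. By induction on $d$. For $t\in\Var$ this is agreement. For $t\in\Con$, the IH on the components gives $d\in\sem t\eta$ iff $t\in\sh_\kappa(d)$. Boolean combinations follow.
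\end{proof}

\begin{lem}\label{lem:diagrams}
A diagram determines a colouring, with the same states, of a finite set $X$ closed under subvalues. Every such colouring arises in this way. The diagram is reduced iff $X\subseteq\Dr$.
\end{lem}
\begin{proof}
The value of a node is its body with each component replaced by its value. If distinct nodes earlier than $p$ have distinct values, then so do distinct bodies over those nodes. Hence the value of $p$ differs from the values of all earlier nodes. By induction, nodes may be identified with their values, and this gives the first and last claims. For the second, order $X$ so that components come first, and let each value be its own body.
\end{proof}

Define $\rho:D\to\Dr$ by recursion. To compute $\rho(d)$, apply $\rho$ to the components of $d$; then, if the result is a table, delete each proper entry whose key also has an $\Omega$-entry.

\begin{lem}\label{lem:reduced}\leavevmode
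\begin{enumerate}
\item For ground $t$, we have $d\in\sem t$ iff $\rho(d)\in\sem t$.
\item For each $d\in\Dr$ there is a ground type $\chi_d$ with $\sem{\chi_d}\cap\Dr=\{d\}$.
\end{enumerate}
\end{lem}
\begin{proof}
1. By induction on $d$. It suffices to consider constructed $t$, and only the case of a table and an arrow needs comment. By IH, an entry violates the arrow iff its image under $\rho$ does. If a deleted entry violates the arrow, so does the $\Omega$-entry with the same key, which is retained.

2. By induction on $d$. For constants use (B1), and put $\chi_{(d,e)}:=\chi_d\times\chi_e$. For a table $R$ with set of keys $K$, let $\chi_R$ be the intersection of the following types:
\begin{itemize}
\item[(a)] $(\neg\bigvee_{d\in K}\chi_d)\to\zero$;
\item[(b)] $\neg(\chi_d\to\one)$, for each entry $d\mapsto\Omega$ of $R$;
\item[(c)] $\chi_d\to\bigvee_{(d\mapsto e')\in R}\chi_{e'}$ and $\neg(\chi_d\to\neg\chi_e)$, for each proper entry $d\mapsto e$ of $R$.
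\end{itemize}
In (c), all entries of $R$ with key $d$ are proper, as $R$ is reduced. Let $R'\in\Dr$. By IH, $R'$ belongs to (a) iff it is a table with keys in $K$. Such a table belongs to (b) iff it contains $d\mapsto\Omega$, which is then its only entry with key $d$. It belongs to all the types in (c) for a key $d$ iff it has the same entries with key $d$ as $R$. Hence $R'\in\sem{\chi_R}$ iff $R'=R$.
\end{proof}

\begin{prop}\label{prop:certificate}
The constraint is set-satisfiable iff it has a certificate. It is type-satisfiable iff it has a reduced certificate.
\end{prop}
\begin{proof}
Suppose $\eta$ satisfies the constraint, and pick $d\in\sem g\eta$. By Lemmas \ref{lem:truth} and \ref{lem:diagrams}, the image of $\kappa_\eta$ and the restriction of $\kappa_\eta$ to the subvalues of $d$ form a certificate. If $\eta=\eta_\sigma$, item 1 of Lemma \ref{lem:reduced} lets us take $d\in\Dr$, so the certificate is reduced.

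Conversely, take a certificate, and regard its diagram as a colouring $\kappa:X\to S$. For each shape $h$ of a state in $S$, choose one such state $f(h)\in S$. Extend $\kappa$ to $D$ by recursion, putting
$$
\kappa(d):=f(\sh_\kappa(d))\qquad(d\notin X).
$$
This is defined because $S$ is closed, and it is a colouring of $D$ with states in $S$. By item 2 of Lemma \ref{lem:truth}, the assignment $\eta(\alpha):=\{d\mid\alpha\in\kappa(d)\}$ satisfies the constraint.

Suppose now that $X\subseteq\Dr$. For a shape $h$ let $\theta_h:=\bigwedge_{t\in h}t\wedge\bigwedge_{t\in\Con\setminus h}\neg t$. Consider the equations, one for each $\alpha\in\Var$,
\begin{equation}\label{eq:solution}
\alpha\ =\ \Big(\bigvee_{d\in X,\ \alpha\in\kappa(d)}\chi_d\Big)\ \vee\ \Big(\big(\neg\bigvee_{d\in X}\chi_d\big)\ \wedge\bigvee_{h:\ \alpha\in f(h)}\theta_h\Big).
\end{equation}
On the right, variables occur only below products and arrows. So unfolding the equations yields regular, contractive, ground types $\sigma(\alpha)$.

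We show by induction that $\eta_\sigma$ agrees with $\kappa$ at each $d\in\Dr$. By IH, item 2 of Lemma \ref{lem:truth} applies to the set of proper subvalues of $d$. Hence $d\in\sem{\theta_h\sigma}$ iff $h=\sh_\kappa(d)$. Moreover, for $e\in X$, we have $d\in\sem{\chi_e}$ iff $d=e$. So (\ref{eq:solution}) gives $d\in\sem{\sigma(\alpha)}$ iff $\alpha\in\kappa(d)$, both for $d\in X$ and for $d\notin X$.

By item 2 of Lemma \ref{lem:truth} again, $\sem{g\sigma}\ne\emptyset$ and $\Dr\subseteq\sem{w\sigma}$. By item 1 of Lemma \ref{lem:reduced}, $\sem{w\sigma}=D$.
\end{proof}

\subsection{Small diagrams}

Fix a diagram $N_0$ in which $m$ distinct states occur. A node is \emph{principal} if it is the first or the second node of its state, and \emph{spare} otherwise. Let $k\le2m$ be the number of principal nodes.

A \emph{variant} of $N_0$ is a diagram obtained by deleting spare nodes and changing bodies, while keeping the order and the states. If $N_0$ is reduced, variants are required to be reduced. Among the variants with the fewest nodes, choose one, $N$, with the fewest occurrences of spare nodes in bodies. Occurrences are counted in both positions of each pair and of each entry. The next three lemmas concern $N$.

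\begin{lem}[Thinning]\label{lem:thinning}
Let $U$ be a nonempty set of spare nodes, all occurring in the body of a node $p$. Then the body of some node contains each element of $U$ exactly once, and contains no other spare node.
\end{lem}
\begin{proof}
Mark one occurrence of each $u\in U$ in the body of $p$. If there are no other occurrences of spare nodes, then $p$ itself will do. Otherwise, form a body $\beta$ by replacing every unmarked occurrence of a node $v$, spare or not, by the first node of state $\kappa(v)$, with one exception. If $N_0$ is reduced, the occurrence is the key of a proper entry, and the body of $p$ has an entry $v'\mapsto\Omega$ with $\kappa(v')=\kappa(v)$, then use the second node of that state. In this case $v\ne v'$, so the second node exists and is earlier than $p$.

Thus $\beta$ is a body over the nodes earlier than $p$, it has the same shape as the body of $p$, and its occurrences of spare nodes are exactly the marked ones.

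If $N_0$ is reduced, so is $\beta$. Indeed, a spare key occurs only once. The second node of a state is never the key of an $\Omega$-entry of $\beta$. If the first node of a state is such a key, then the exception has applied to all unmarked keys of proper entries with that state.

If no node had body $\beta$, we could give this body to $p$. We would obtain a variant with the same nodes and fewer occurrences of spare nodes, against the choice of $N$.
\end{proof}

Each spare node $u$ occurs in some body, for otherwise it could be deleted. By Lemma \ref{lem:thinning} we can choose a node $\pi(u)$ whose body contains $u$ once and contains no other spare node. The map $\pi$ is injective, and $\pi(u)$ is later than $u$. As $\pi$ is defined on all but $k$ nodes, exactly $k$ nodes lie outside its image. Call these nodes \emph{exceptional}.

A spare node is \emph{free} if it occurs in the body of no exceptional node. A free node $u$ therefore has exactly one occurrence in the whole diagram, namely in the body of $\pi(u)$.

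\begin{lem}\label{lem:nonfree}
At most $k(k+2)$ nodes are not free.
\end{lem}
\begin{proof}
Suppose a body contains the distinct spare nodes $u_1,\ldots,u_r$. Lemma \ref{lem:thinning}, applied to the sets $\{u_1,u_j\}$ for $2\le j\le r$, gives $r-1$ distinct nodes whose bodies contain two spare nodes. They are exceptional, so $r\le k+1$. Hence at most $k(k+1)$ spare nodes occur in the bodies of exceptional nodes. Add the $k$ principal nodes.
\end{proof}

\begin{lem}[Pumping]\label{lem:pumping}
Let $j\ge1$. If $u,\pi(u),\ldots,\pi^j(u)$ are all free, then $u$ and $\pi^j(u)$ have different states.
\end{lem}
\begin{proof}
Suppose the states are equal, and let $p:=\pi^{j+1}(u)$. Delete the nodes $\pi(u),\ldots,\pi^j(u)$, and replace $\pi^j(u)$ by $u$ in the body of $p$. As the deleted nodes are free, none of them occurs in a remaining body. The body of $p$ keeps its shape, and its components are earlier than $p$.

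Since $u$ is free and $\pi(u)$ has been deleted, the new occurrence of $u$ is its only occurrence. So the new body of $p$ differs from all other bodies, and it is reduced if the old one was. We have obtained a variant with fewer nodes, a contradiction.
\end{proof}

\begin{prop}\label{prop:small}
For every diagram with $m$ states there is a diagram with the same states and at most $4m(m+1)^2$ nodes. If the former is reduced, so is the latter.
\end{prop}
\begin{proof}
The variant $N$ has the same states as $N_0$, because it retains the principal nodes. By Lemma \ref{lem:pumping}, iterating $\pi$ from a free node reaches a node that is not free in at most $m$ steps. By injectivity, the node reached and the number of steps determine the starting node. So Lemma \ref{lem:nonfree} gives $|N|\le(m+1)\,k(k+2)\le4m(m+1)^2$.
\end{proof}

\subsection{Proof of the decidability theorem}

\begin{thm}[Decidability]\label{thm:main}
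Type-satisfiability and set-satisfiability of constraints are both NEXPTIME-complete.
\end{thm}
\begin{proof}
Hardness is Theorem \ref{thm:lower}, in the next section. For the upper bound, take a constraint of size $n$. Guess truth values for its atoms that make it true, and pass to the corresponding normal constraint. There are $2^{O(n)}$ states. By Propositions \ref{prop:certificate} and \ref{prop:small}, it suffices to guess a certificate with $2^{O(n)}$ nodes, reduced in the case of type-satisfiability. A table over these nodes has $2^{O(n)}$ entries.

We do not guess the constants in the diagram, only their shapes. The constants of a given shape are those in a Boolean combination of basic types. So (B2) lets us check that there are enough of them to make the constant bodies distinct. The other conditions on the diagram, and those involving $w$ and $g$, are checked directly.

It remains to check that $S$ is closed. The shapes of constants are found with (B2), by trying every set of basic types in $\Con$. There are $|S|^2$ pairs over $S$. The shape of the empty table is the set of all arrows in $\Con$, and adding an entry intersects the shape with that of the corresponding one-entry table. So the shapes of all tables over $S$ are computed by saturation, from $|S|(|S|+1)$ entries and within the $2^{O(n)}$ subsets of $\Con$. The whole verification takes exponential time.
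\end{proof}

\begin{cor}
The relations $\sqsubseteq$ and $\subs$ are coNEXPTIME-complete. So is the entailment problem: does $t\sigma\le s\sigma$ hold for every ground $\sigma$ such that $t_1\sigma\le s_1\sigma,\ldots,t_r\sigma\le s_r\sigma$?
\end{cor}
\begin{proof}
Each problem asks whether a constraint is unsatisfiable, so Theorem \ref{thm:main} gives the upper bounds. Theorem \ref{thm:lower} gives the lower bounds.
\end{proof}

\section{Separate treatment of the lower bound}\label{sec:lower}

As we recalled, hardness was noted in \cite{CastagnaXu2011}. We give a direct reduction, which shows how little of the language is needed.

\begin{thm}\label{thm:lower}
Type-satisfiability and set-satisfiability are NEXPTIME-hard for constraints $\neg(g\le\zero)$, where $g$ has one variable and is written without sharing. This holds for finite $g$ without basic types. If some basic type is a singleton, it also holds for recursive $g$ without arrows.
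\end{thm}
\begin{proof}
We reduce from oracle-3-satisfiability, which is NEXPTIME-complete \cite{BFL1991}. An instance consists of numbers $r,l\ge1$ and a Boolean formula $\varphi$ in $r+3l+3$ listed variables. It is positive if there is $A:\{0,1\}^l\to\{0,1\}$ such that
$$
\varphi(z,a_1,a_2,a_3,A(a_1),A(a_2),A(a_3))
$$
is true for all $z\in\{0,1\}^r$ and $a_1,a_2,a_3\in\{0,1\}^l$.

We need a singleton type $\nil$ and a notion of \emph{collection}. For the first fragment, let $\nil:=\one\to\zero$. A collection is a table, its \emph{members} are its keys, and $\Box t:=(\neg t)\to\zero$. For the second, let $\nil$ be the singleton basic type. A collection is a list, its members are its elements, and $\Box t:=\mu Y.\,\nil\vee(t\times Y)$. In both cases $\Box t$ denotes the collections all of whose members are in $t$, and each finite set of values is the set of members of some collection. Put $\Diamond t:=\neg\Box\neg t$. A collection is in $\Diamond t$ iff some member of it is in $t$.

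Code the bits $0$ and $1$ by the elements of $\nil$ and $\nil\times\nil$, and let $\Bit$ be the union of these two types. Code bit strings as right-nested tuples, and put
$$
\Row:=\Bit^r\times(\Bit^l\times(\Bit^l\times\Bit^l)).
$$
A row $(z,a_1,a_2,a_3)$ has $n:=r+3l$ bits. For $1\le j\le n$, let $x_j$ be $\Row$ with its $j$-th $\Bit$ replaced by $\nil\times\nil$. For $1\le i\le3$, let $y_i$ be $\Row$ with the factor $\Bit^l$ for $a_i$ replaced by $\Bit^l\wedge\alpha$. Define
$$
\begin{array}{rcl}
g_n&:=&\Row\wedge\varphi(x_1,\ldots,x_n,y_1,y_2,y_3),\\
g_{j-1}&:=&\Box g_j\ \wedge\ \Diamond\Box^{n-j}x_j\ \wedge\ \Diamond\Box^{n-j}\neg x_j\qquad(1\le j\le n).
\end{array}
$$
This is the familiar way of forcing a binary tree in modal logic \cite{Ladner1977}. As $g_j$ occurs once in $g_{j-1}$, the type $g:=g_0$ has polynomial size.

Given $\eta$, put $A(a):=1$ iff the code of $a$ is in $\eta(\alpha)$. A row is in $\sem{g_n}\eta$ iff it satisfies $\varphi$ with this $A$. Suppose $d_0\in\sem{g_0}\eta$, and let $e_1,\ldots,e_n$ be any bits. Successively choose a member $d_j$ of $d_{j-1}$ which lies in $g_j$, and which lies in $\Box^{n-j}x_j$ if $e_j=1$, and in $\Box^{n-j}\neg x_j$ if $e_j=0$. Then $d_n$ is the row with bits $e_1,\ldots,e_n$, and it is in $\sem{g_n}\eta$. So the instance is positive.

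Conversely, let $A$ witness that the instance is positive. Let $\sigma(\alpha)$ be the union of the singleton types of the strings $a$ with $A(a)=1$. For a bit string $e$ of length $n$, let $d_e$ be the corresponding row. For shorter $e$, let $d_e$ be a collection with members $d_{e0}$ and $d_{e1}$. By downward induction on the length $j$ of $e$, we have $d_e\in\sem{g_j\sigma}$. So $g\sigma$ is nonempty.

Since type-satisfiability implies set-satisfiability, the reduction is correct for both.
\end{proof}

\section{Discussion}\label{sec:discussion}

Theorem \ref{thm:main} gives the same complexity for types and for sets, but the two relations are different. Let $\nil:=\one\to\zero$ and
$$
t:=(\neg\nil\to\zero)\wedge\neg(\nil\to\one).
$$
This type contains the table $\{\emptyset\mapsto\Omega\}$, and all the tables obtained from it by adding entries $\emptyset\mapsto e$. Only the first is reduced, so by Lemma \ref{lem:reduced} no ground type splits $t$. Hence (\ref{eq:stutter}) holds for $\sqsubseteq$, while it fails for $\subs$. An algorithm for sets of values alone would therefore not answer the original question.

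The theorem also depends on the quantifiers being outermost. Let us allow, as further leaves of types, the expressions $\forall\alpha.t$, where $t$ is a finite type in our earlier sense and $\alpha$ is its only variable. Such a leaf denotes the intersection of the denotations of all ground instances of $t$. These leaves can test two subvalues for equality. The classical argument for tree automata with equality tests (see \cite[Chapter~4]{TATA}) then applies.

\begin{prop}
Emptiness is undecidable for types without free variables in this extension.
\end{prop}
\begin{proof}
Take an instance $(u_j,v_j)_{j\in J}$ of Post's correspondence problem, with nonempty binary words. Let $\Word:=\mu Y.\,\nil\vee(\Bit\times Y)$. For a word $u$, let $u\cdot t$ be the right-nested product of the singleton types of the bits of $u$, followed by $t$. Codes of words are reduced values. So, by Lemma \ref{lem:reduced}, two of them are equal iff no ground type contains the first and omits the second. Put
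$$
\begin{array}{rcl}
s_j&:=&\big((u_j\cdot\Word\times v_j\cdot\Word)\times\one\big)\\
&&\wedge\ \forall\alpha.\neg\big((u_j\cdot\alpha\times\one)\times((\neg\alpha\times\one)\times\one)\big)\\
&&\wedge\ \forall\alpha.\neg\big((\one\times v_j\cdot\alpha)\times((\one\times\neg\alpha)\times\one)\big),\\[3pt]
\mathsf{Run}&:=&\mu Y.\,((\nil\times\nil)\times\nil)\vee\bigvee_{j\in J}\big(s_j\wedge(\one\times Y)\big).
\end{array}
$$
The elements of $\mathsf{Run}$ are the lists of pairs of words which end with the pair of empty words, and in which every other pair results from the next one by prefixing some $(u_j,v_j)$. Hence
$$
\mathsf{Run}\ \wedge\ ((\neg\nil\times\one)\times\one)\ \wedge\ \forall\alpha.\neg((\alpha\times\neg\alpha)\times\one)
$$
is nonempty iff the instance has a solution.
\end{proof}

\section{Final remarks}\label{sec:final}

Convexity is not needed to make polymorphic semantic subtyping decidable. It removes judgements such as (\ref{eq:stutter}), and it gives a relation decidable in deterministic exponential time, whereas the pointwise relation is complete for coNEXPTIME. When a pointwise judgement fails, equations (\ref{eq:solution}) turn the certificate into a substitution that refutes it.

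The ability of types to count does not lead to undecidable arithmetic. A counterexample only needs \emph{enough} distinct values, and Lemma \ref{lem:thinning} shows that, outside a few exceptional nodes, one spare value serves to produce one further value. This holds for tables just as it does for pairs.

We have not considered constraints with alternating quantifiers. The first case asks for a substitution $\sigma$, not necessarily ground, such that $t\sigma\sqsubseteq s\sigma$ while some designated variables are left unchanged. Its decidability does not follow from our results.

\end{document}
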